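\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\X}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Extremes of the standardized Gaussian noise over convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

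\begin{abstract}
Let $\W$ be a Gaussian white noise on the plane. We study the maximum of $\W(A)/\sqrt{|A|}$ over all convex subsets $A$ of a window of size $n$ whose width, or whose area, is bounded below. We prove that this maximum has a Gumbel limit, that its centering contains a term of order $(\log n)^{-1/6}$, and that the maximizing set is asymptotically an ellipse. The main step is a tail formula $\exp\{-u^2/2+(\gamma I+o(1))u^{2/3}\}$ for families of convex bodies. Here $\gamma$ is a universal constant of Pickands type and $I$ is the largest affine isoperimetric ratio in the family.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{sec:main}

Let $\W$ be a Gaussian white noise on $\R^2$. For a set $A$ of area $|A|\in(0,\infty)$ put
$$
\X(A)=\frac{\W(A)}{\sqrt{|A|}}.
$$
The maximum of $\X$ over a family of sets is the scan statistic used to test for a signal supported on an unknown member of the family. Extending a theorem of Siegmund and Venkatraman~\cite{SV} on intervals, Kabluchko~\cite{K} found its limit law for cubes and rectangles. If $M_n$ is the maximum over the axis-parallel rectangles in $[0,n]^2$ with sides at least $a$, his result reads
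\begin{equation}\label{eq:rect}
\lim_{n\to\infty}\P\left[M_n\le \sqrt{4\log n}+\frac{\frac72\log(2\log n)-\log(2a^2\sqrt\pi)+\tau}{\sqrt{4\log n}}\right]=e^{-e^{-\tau}}.
\end{equation}
For later developments see~\cite{KW,SAC,KMW}. These works treat sets described by finitely many parameters. The proof of~\eqref{eq:rect} rests on the theory of Pickands~\cite{P} and Chan and Lai~\cite{ChL}, in which the number of parameters determines the power of $u$ in the tail.

The purpose of this paper is to treat the infinite-dimensional family of all convex sets. For this family the literature on detection~\cite{ADH,HN} is concerned with first-order thresholds, and we know of no limit law. In dimension one the convex sets are the intervals. In dimensions $d\ge3$ white noise is unbounded on the convex subsets of a ball~\cite{Du79,Du}. So the plane is the remaining case.

Let $\cC$ be the space of nonempty compact convex subsets of $\R^2$ with the Hausdorff metric, and let $\cK\subset\cC$ be the set of convex bodies (sets of positive area). We use the version of $\W$ that is continuous on $\cC$; see~\cite{Du}. Take a triangle $\Delta$ of area $t^3$, call one of its sides the base, and set
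\begin{equation}\label{eq:z}
z(t)=\E\sup\left\{e^{\W(B)-|B|/2}:\ B\in\cC,\ \text{base}\subset B\subset\Delta\right\}.
\end{equation}
By affine invariance this depends on $t$ only. The role of the Pickands constant will be played by
\begin{equation}\label{eq:gamma}
\gamma=\pi^{2/3}c_*,\qquad c_*=\lim_{t\to\infty}\frac{\log z(t)}{t}.
\end{equation}
Lemma~\ref{lem:z} shows that the limit exists in $(0,\infty)$.

Fix a window $V\in\cK$ and a number $a>0$. Let $w(A)$ be the minimal width of $A$, and let $\cK_n(a)$ be the family of convex bodies $A\subset nV$ with $w(A)\ge a$. This is the counterpart of the family in~\eqref{eq:rect}. Define
\begin{equation}\label{eq:un1}
u_n(\tau)=\sqrt{4\log n}+\frac{\gamma(4\log n)^{1/3}+r_n+\log(|V|/a^2)+\tau}{\sqrt{4\log n}},
\end{equation}
where $r_n$ is the sequence specified in Section~\ref{sec:final}. It does not depend on $V$, $a$ or $\tau$.

\begin{theorem}\label{th:width}
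We have $r_n=O((\log n)^{1/9}\log\log n)$, and for all $\tau\in\R$,
$$
\lim_{n\to\infty}\P\left[\max_{A\in\cK_n(a)}\X(A)\le u_n(\tau)\right]=e^{-e^{-\tau}}.
$$
\end{theorem}

One may also restrict only the area. Let $\cK_n'(a)$ be the family of convex bodies $A\subset nV$ with $|A|\ge a$. With another universal sequence $r_n'$, define
\begin{equation}\label{eq:un2}
u_n'(\tau)=\sqrt{8\log n}+\frac{\gamma(8\log n)^{1/3}+r_n'+2\log(|V|/a)+\tau}{\sqrt{8\log n}}.
\end{equation}

\begin{theorem}\label{th:area}
We have $r_n'=O((\log n)^{1/9}\log\log n)$, and for all $\tau\in\R$,
$$
\lim_{n\to\infty}\P\left[\max_{A\in\cK_n'(a)}\X(A)\le u_n'(\tau)\right]=e^{-e^{-\tau}}.
$$
\end{theorem}

Next we describe the maximizer. For $A\in\cK$ let $e(A)$ be the ellipse that has the same centroid and area as $A$ and whose inertia matrix is proportional to that of $A$. Call two bodies \emph{$\eta$-close} if each of them, when dilated by the factor $1+\eta$ about its centroid, contains the other. Let $\rho(A)$ be the least $\eta\ge0$ for which $A$ and $e(A)$ are $\eta$-close. The functional $\rho$ is affine invariant and vanishes exactly on ellipses.

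Let $\xi_1,\xi_2$ be uniform on $V$, let $Y$ be uniform on $[0,1]$, and let $\P[\Pi>x]=x^{-2}$ for $x\ge1$, all these variables being independent.

\begin{theorem}\label{th:shape}
Let $A_n$ and $A_n'$ be measurable maximizers of $\X$ over $\cK_n(a)$ and $\cK_n'(a)$. Then $\rho(A_n)\to0$ and $\rho(A_n')\to0$ in probability. Moreover, in distribution,
$$
\left(\frac{A_n}{n},\frac{\log\diam A_n}{\log n},\frac{w(A_n)}{a}\right)\to(\{\xi_1\},Y,\Pi),
\qquad
\left(\frac{A_n'}{n},\frac{|A_n'|}{a}\right)\to([\xi_1,\xi_2],\Pi).
$$
Each of these vectors is asymptotically independent of the corresponding normalized maximum.
\end{theorem}

Thus, under the area constraint, the maximizer is a thin elliptical needle joining two independent uniform points of the window.

These results rest on a formula for high excursion probabilities. The \emph{affine perimeter} $\Omega(A)$ of $A\in\cK$ is the integral, with respect to arc length, of the cube root of the curvature of $\partial A$, which exists almost everywhere. Put
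$$
I(A)=\frac{\Omega(A)}{(8\pi^2|A|)^{1/3}}.
$$
This affine invariant lies in $[0,1]$ and equals $1$ exactly for ellipses. For $\cA\subset\cK$ write $M(\cA)=\sup_{A\in\cA}\X(A)$.

\begin{theorem}\label{th:tail}
Let $\cA$ be a nonempty relatively compact subset of $\cK$ with interior $\cA^\circ$ and closure $\overline\cA$. As $u\to\infty$,
$$
\gamma\sup_{\cA^\circ}I-o(1)\le\frac{\log\P[M(\cA)>u]+u^2/2}{u^{2/3}}\le\gamma\max_{\overline\cA}I+o(1),
$$
where $\sup\emptyset=0$. If $\cA^\circ$ contains an ellipse, then
\begin{equation}\label{eq:tail}
\P[M(\cA)>u]=\exp\left\{-\frac{u^2}{2}+\gamma u^{2/3}+O(u^{2/9}\log u)\right\}.
\end{equation}
\end{theorem}

\begin{remark}
We do not know the numerical value of $\gamma$. The sequences $r_n$ and $r_n'$ are defined by an exact equation, but we obtain only the stated bounds for them, not expansions up to $o(1)$. Convex subsets of the lattice $\Z^2$ are not treated here.
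\end{remark}

Metric entropy methods give upper bounds of the form $\exp\{-u^2/2+Cu^{2/3}\}$; see~\cite{Adl,Sam}. They do not identify the constant or its dependence on the family. Our use of triangles and affine perimeter is modeled on work on random convex polygons and longest convex chains by B\'ar\'any~\cite{B97,B99} and Ambrus and B\'ar\'any~\cite{AB}; see also Bates and Sen~\cite{BS}. Expectations such as~\eqref{eq:z} appear in Vitale's work~\cite{Vit} on the Wills functional.

\section{Asymptotic extreme-value rate}\label{sec:rate}

Following~\cite{K}, a sequence of maxima has \emph{extreme-value rate} $f(n)$ if it has the same Gumbel limit, under the same normalization, as the maximum of $f(n)$ independent standard Gaussian variables. Let $\bar\Phi=1-\Phi$ be the standard Gaussian tail. The rates in Theorems~\ref{th:width} and~\ref{th:area} are $1/\bar\Phi(u_n(0))$ and $1/\bar\Phi(u_n'(0))$. For $V=[0,1]^2$ we get the following table, whose first two rows come from~\cite{K}.

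\begin{center}
\begin{tabular}{|l|l|}
\hline
\rule{0mm}{4mm}Family of subsets of $[0,n]^2$ & Extreme-value rate\\
\hline
\rule{0mm}{4mm}squares with side $\ge a$ & $\mathrm{const}\cdot a^{-2}n^2(\log n)^3$\\
\rule{0mm}{4mm}rectangles with sides $\ge a$ & $16a^{-2}n^2(\log n)^4$\\
\rule{0mm}{4mm}convex sets of width $\ge a$ & $n^2\exp\{(\gamma+o(1))(4\log n)^{1/3}\}$\\
\rule{0mm}{4mm}convex sets of area $\ge a$ & $n^4\exp\{(\gamma+o(1))(8\log n)^{1/3}\}$\\
\hline
\end{tabular}
\end{center}
\medskip

Freedom of shape therefore costs more than any power of $\log n$, but less than any power of $n$. The factor $n^4$ counts the positions of the two ends of a needle.

Section~\ref{sec:gauss} collects facts on Gaussian suprema, and Section~\ref{sec:tri} studies the function $z$. Theorem~\ref{th:tail} is proved in Section~\ref{sec:appl}. Section~\ref{sec:poisson} contains a Poisson approximation which allows all the sets involved to overlap. Theorems~\ref{th:width}--\ref{th:shape} are proved in Section~\ref{sec:proofs}.

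The letter $D$ stands for the closed unit disk, and $C$ for positive constants that may differ between occurrences. We often use that $(\X(gA))_{A\in\cK}$ has the same law as $(\X(A))_{A\in\cK}$ for every invertible affine map $g$. We also use that $|A\triangle B|$ induces the Hausdorff topology on $\cK$; see~\cite{SW}.

\section{Suprema of Gaussian fields}\label{sec:gauss}

Let $M$ be the supremum of a centered, separable, a.s.\ bounded Gaussian field with variances at most $\sigma^2$, and let $m=\E M$. Gaussian concentration (see~\cite{Adl,Lif}) gives, for $x\ge0$,
\begin{equation}\label{eq:conc}
\P[M\ge m+x]\le e^{-x^2/(2\sigma^2)},\qquad \E e^{xM}\le e^{xm+x^2\sigma^2/2}.
\end{equation}
Suppose that $M_1,M_2$ are suprema of two jointly Gaussian families of standard variables, with $\E M_i\le m$ and all cross-correlations at most $\kappa\ge0$. Applying~\eqref{eq:conc} to $M_1+M_2$ gives
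\begin{equation}\label{eq:two}
\P[M_1\ge u,\ M_2\ge u]\le e^{-(u-m)^2/(1+\kappa)},\qquad u\ge m.
\end{equation}
The next lemma is a standard consequence of Ehrhard's inequality.

\begin{lemma}\label{lem:ehr}
Suppose that all variances equal $1$, and define $h$ by $\P[M>u]=\bar\Phi(u-h(u))$. For large $u$, the function $h$ is nonnegative, bounded, continuous and nonincreasing. Moreover, locally uniformly in $\tau\in\R$,
\begin{equation}\label{eq:ratio}
\lim_{u\to\infty}\frac{\P[M>u+\tau/u]}{\P[M>u]}=e^{-\tau}.
\end{equation}
\end{lemma}

\begin{proof}
By Ehrhard's inequality~\cite{Eh}, $\Phi^{-1}(\P[M\le u])$ is concave in $u$, so $h$ is convex. The bounds $\bar\Phi(u)\le\P[M>u]\le e^{-(u-m)^2/2}$ give $0\le h(u)\le m+1$ for large $u$. A bounded convex function on a right half-line is nonincreasing, and its one-sided derivatives tend to $0$. Hence $h(u+\tau/u)-h(u)=o(1/u)$, which gives~\eqref{eq:ratio}.
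\end{proof}

By the entropy theorem for convex sets~\cite{Br,Du}, the compact convex subsets of a disk of radius $R$ have an $\eps$-net of at most $e^{CR/\eps}$ elements for the pseudometric $|A\triangle B|^{1/2}$. For such subsets Dudley's entropy bound yields
\begin{equation}\label{eq:dudley}
\E\sup\{\W(A)-\W(B):\ |A\triangle B|\le\eps^2\}\le C\sqrt{R\eps}.
\end{equation}
For a nonempty family $\cA$ of compact convex sets define
$$
Z(\cA)=\E\sup_{A\in\cA}e^{\W(A)-|A|/2}.
$$
Then $Z(\cA)\ge1$, and $Z$ is monotone and subadditive in $\cA$. Write $A^\delta=\conv(A\cap\delta\Z^2)$.

\begin{lemma}\label{lem:Z}
Let all members of $\cA$ lie in a disk of radius $R$.
\begin{enumerate}
\item[(a)] We have $\log Z(\cA)\le CR^{2/3}$.
\item[(b)] If $R$ is large and $\delta\le R^{-4}$, then $|A\setminus A^\delta|\le CR^{-3}$ for $A\in\cA$, and $Z(\cA)\le4Z(\{A^\delta:A\in\cA\})$.
\end{enumerate}
\end{lemma}

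\begin{proof}
(a) Take an $\eps$-net with $\eps=R^{1/3}$. For an element $B$ of the net let $\cA_B=\{A\in\cA:|A\triangle B|\le\eps^2\}$. The Cameron--Martin formula, \eqref{eq:conc} and~\eqref{eq:dudley} give
$$
Z(\cA_B)=\E\sup_{A\in\cA_B}e^{\W(A)-\W(B)-|A\triangle B|/2}\le e^{C\sqrt{R\eps}+\eps^2/2}.
$$
Now sum over the at most $e^{CR^{2/3}}$ elements of the net.

(b) A point of $A$ at distance more than $\sqrt2\delta$ from $\partial A$ lies in a lattice square contained in $A$. Hence $|A\setminus A^\delta|\le CR\delta\le CR^{-3}$. Let $H=\sup_{A\in\cA}(\W(A)-\W(A^\delta))$. By~\eqref{eq:dudley}, $\E H\le CR^{-1/4}$, so $\P[H>1]\le e^{-R^3/C}$. Also $\E\sup_{A\in\cA}e^{2\W(A)}\le e^{CR^2}$. By the Cauchy--Schwarz inequality, the event $\{H>1\}$ contributes at most $1$ to $Z(\cA)$. Its complement contributes at most $eZ(\{A^\delta:A\in\cA\})$.
\end{proof}

\section{Convex sets in a triangle}\label{sec:tri}

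By the \emph{size} of a triangle we mean the cube root of its area. We set $z(0)=1$.

\begin{definition}
A \emph{frame} of $A\in\cK$ is a finite cyclic sequence $F$ of pairs $(x_i,\omega_i)$, where $x_i\in\partial A$ and $\omega_i$ is an outer unit normal of $A$ at $x_i$. The pairs are listed in their order along $\partial A$, and consecutive normals turn by less than $\pi$.
\end{definition}

A frame determines an inner polygon $Q=\conv\{x_i\}$ and an outer polygon $Q'=\bigcap_i\{x:\langle x-x_i,\omega_i\rangle\le0\}$. Let $\Delta_i$ be the triangle bounded by the base $[x_i,x_{i+1}]$ and the supporting lines with normals $\omega_i$ and $\omega_{i+1}$. It may degenerate to its base. Let $t_i$ be its size, and put $L(F)=\sum_it_i$.

The polygon $Q$ and the triangles $\Delta_i$ have disjoint interiors, and their union is $Q'$. Let $\cC(F)$ be the family of compact convex sets between $Q$ and $Q'$. Its members are exactly the unions $Q\cup\bigcup_iB_i$, where $B_i$ is any compact convex set with $[x_i,x_{i+1}]\subset B_i\subset\Delta_i$. Indeed, such a union is convex because a segment in $Q'$ can leave $\Delta_i$ only through its base. Since $\W$ is independent on sets with disjoint interiors,
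\begin{equation}\label{eq:product}
Z(\cC(F))=\prod_iz(t_i).
\end{equation}

We need an elementary inequality from~\cite{Bl}. Let a triangle of size $t$ have base $[p,q]$ and apex $o$. For $\alpha,\beta,\theta\in[0,1]$ put
$$
p'=p+\alpha(o-p),\qquad q'=o+\beta(q-o),\qquad x=p'+\theta(q'-p').
$$
The triangles $pp'x$ and $xq'q$ have areas $\alpha\beta\theta t^3$ and $(1-\alpha)(1-\beta)(1-\theta)t^3$. By the inequality of arithmetic and geometric means, their sizes $t',t''$ satisfy
\begin{equation}\label{eq:blaschke}
t'+t''\le t,\qquad\text{with equality if }\alpha=\beta=\theta.
\end{equation}

\begin{lemma}\label{lem:z}
The limit $c_*$ in~\eqref{eq:gamma} exists and lies in $(0,\infty)$. For all $t\ge0$,
$$
c_*t-C\log(t+2)\le\log z(t)\le c_*t.
$$
\end{lemma}

\begin{proof}
Let $t',t''>0$. In a triangle of size $t'+t''$ choose $\alpha=\beta=\theta=t'/(t'+t'')$. Consider the frame of the quadrilateral $pp'q'q$ formed by $p$ and $q$, each with the normals of the two sides meeting there, and by $x$ with the normal of $[p',q']$. From~\eqref{eq:product} we get $z(t'+t'')\ge z(t')z(t'')$. Thus $\log z$ is superadditive and nondecreasing, and $c_*=\sup_{t>0}t^{-1}\log z(t)$. Lemma~\ref{lem:Z}(a) gives $c_*<\infty$. Taking for $B$ in~\eqref{eq:z} either the base or the whole triangle shows that $z(t)>1$, so $c_*>0$.

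For the lower bound it suffices to show that for large $t$,
\begin{equation}\label{eq:double}
\log z(2t)\le2\log z(t)+C\log t.
\end{equation}
Indeed, iteration gives $2^{-j}\log z(2^jt)\le\log z(t)+C\log t$ with $C$ independent of $j$, and we let $j\to\infty$.

Take the triangle of size $2t$ with $p=(0,0)$, $q=(R,0)$ and $o=(0,R)$. Choose $\delta\in[R^{-4}/2,R^{-4}]$ with $R/\delta\in\Z$. By Lemma~\ref{lem:Z}(b), at the cost of a factor $4$ we may consider only the base itself and the convex polygons $P$ that lie between the base and the triangle and have vertices in $\delta\Z^2$.

Let $p=v_0,v_1,\ldots,v_J=q$ be the consecutive vertices of such a polygon, where $J\ge2$. The line $\ell_j$ through $v_{j-1}$ and $v_j$ meets $[p,o]$ at a point $p_j$ and $[o,q]$ at a point $q_j$; we take $p_1=p$ and $q_J=q$. Let $t_j'$ and $t_j''$ be the sizes of the triangles $pp_jv_j$ and $v_jq_jq$. Then $t_1'=0$. Let $j$ be the largest index with $t_j'\le t$. If $j<J$, then $t_{j+1}''<t$ by~\eqref{eq:blaschke}.

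Form a frame of $P$ from the following pairs: $p$ and $q$, each with the normals of the two sides of the triangle meeting there; $v_j$ with the normal of $\ell_j$; and, if $j<J$, both $v_j$ and $v_{j+1}$ with the normal of $\ell_{j+1}$. This frame has at most two nondegenerate triangles, and their sizes $t_j'$ and $t_{j+1}''$ are at most $t$. It is determined by at most three lattice points, so at most $t^C$ frames arise. By~\eqref{eq:product}, $z(2t)\le4(1+t^Cz(t)^2)$. This proves~\eqref{eq:double}.
\end{proof}

We shall use three known properties of the affine perimeter; see~\cite{Bl,Lut,Hug,Lud,B97}.
\begin{enumerate}
\item[(A1)] $\Omega$ is upper semicontinuous on $\cK$.
\item[(A2)] $\Omega(A)^3\le8\pi^2|A|$, with equality exactly for ellipses.
\item[(A3)] $\Omega(A)\le2L(F)$ for every frame $F$ of $A$. Equality holds for the body $K(F)\in\cC(F)$ whose boundary in each $\Delta_i$ is the parabolic arc tangent to the two supporting lines at $x_i$ and $x_{i+1}$ (or the base, if $\Delta_i$ is degenerate).
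\end{enumerate}

\section{Applications to the standardized Gaussian noise}\label{sec:appl}

\subsection{Proof of Theorem~\ref{th:tail}: upper bounds}
Split $\cA$ into at most $Cu$ classes, in each of which $\sqrt{|A|}$ varies by a factor of at most $1+1/u$. Dilate one class so that $u\le\sqrt{|A|}\le u+1$ for its members, and call the result $\cA'$. This does not change the law of the supremum of $\X$. All members of $\cA'$ lie in a disk of radius $R=Cu$. For $A\in\cA'$, the inequality $\X(A)>u$ implies $\W(A)-|A|/2>(u^2-1)/2$. By Markov's inequality and Lemma~\ref{lem:Z}(b) with $\delta=R^{-4}$,
\begin{equation}\label{eq:markov}
\P[M(\cA')>u]\le Ce^{-u^2/2}Z(\{A^\delta:A\in\cA'\}).
\end{equation}

Let $k=\lfloor u^{2/9}\rfloor$. To each polygon $P=A^\delta$ we assign a frame $F$ of at most $3k$ pairs. For each of the $k$ unit vectors with argument $2\pi j/k$, include that vector together with a vertex of $P$ at which it is an outer normal. Next mark $k$ points of $\partial P$, equally spaced in arc length. For each marked point choose an edge containing it, and include both endpoints of the edge, paired with its normal. There are at most $u^C$ possibilities for each pair, so at most $e^{Ck\log u}$ frames arise.

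Consecutive normals of $F$ turn by at most $2\pi/k$. If the boundary arc from $x_i$ to $x_{i+1}$ is longer than $2\pi R/k$, then it has a marked point in its relative interior. It must then be one of the chosen edges, and $\Delta_i$ is degenerate. Otherwise $\Delta_i$ has base at most $Cu/k$ and height at most $Cu/k^2$. Thus $|Q'\setminus Q|\le Cu^2/k^2$. Both $P$ and $K(F)$ lie between $Q$ and $Q'$, so
\begin{equation}\label{eq:KF}
|K(F)\triangle A|\le Cu^2/k^2.
\end{equation}
By~\eqref{eq:product}, Lemma~\ref{lem:z} and (A3),
$$
\log Z(\cC(F))\le c_*L(F)=\gamma I(K(F))|K(F)|^{1/3}\le\gamma I(K(F))u^{2/3}+Cu^{2/9}.
$$
Summing~\eqref{eq:markov} over the frames and the classes, we obtain
$$
\log\P[M(\cA)>u]\le-\frac{u^2}{2}+\gamma u^{2/3}\max_FI(K(F))+Cu^{2/9}\log u.
$$
Since $I\le1$, this gives the upper bound in~\eqref{eq:tail}. After the dilation is undone, \eqref{eq:KF} shows that all the bodies $K(F)$ are within $o(1)$ of the compact set $\overline\cA$. By (A1), $\max_FI(K(F))\le\max_{\overline\cA}I+o(1)$. This gives the general upper bound.

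\subsection{Proof of Theorem~\ref{th:tail}: lower bounds}
\begin{lemma}\label{lem:lower}
For all large $u$, and every frame $F$ with $k$ pairs such that $\cC(F)\subset\cA$ and $|Q'|\le2|Q|$,
$$
\log\P[M(\cA)>u]\ge-\frac{u^2}{2}+(1-u^{-4/9})\frac{c_*L(F)|Q|^{1/6}}{|Q'|^{1/2}}\,u^{2/3}-Ck\log u.
$$
\end{lemma}

\begin{proof}
Write $M=M(\cA)$ and $m=\E M$, and let $h$ be as in Lemma~\ref{lem:ehr}. Put $s_0=u+u^{5/9}$ and $s_1=s_0(|Q'|/|Q|)^{1/2}$. Let $\tilde F$ be a dilation of $F$ whose inner polygon has area $s_0^2$. By~\eqref{eq:product} and Lemma~\ref{lem:z},
\begin{equation}\label{eq:low1}
\log Z(\cC(\tilde F))\ge c_*L(F)(s_0^2/|Q|)^{1/3}-Ck\log u.
\end{equation}
For $A\in\cC(\tilde F)$ we have $\W(A)-|A|/2=s\X(A)-s^2/2$ with $s=\sqrt{|A|}\in[s_0,s_1]$. Also, $M(\cC(\tilde F))$ is stochastically dominated by $M$. Choose a grid $\Gamma\subset[s_0,s_1]$ of at most $u$ points, with mesh at most $1$, containing both endpoints. Restricting $s$ to $\Gamma$ lowers the maximum of $sx-s^2/2$ over $[s_0,s_1]$ by at most $1/8$. Hence
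\begin{equation}\label{eq:low2}
Z(\cC(\tilde F))\le e^{1/8}\sum_{s\in\Gamma}\E e^{sM-s^2/2}
=e^{1/8}\sum_{s\in\Gamma}\int_\R se^{sv-s^2/2}\,\P[M>v]\,dv.
\end{equation}
For $v\ge u$ we have $\P[M>v]\le\bar\Phi(v-h(u))$, since $h$ is nonincreasing. So this range contributes at most $e^{sh(u)}$ to the integral. For $m\le v\le u$, \eqref{eq:conc} bounds the integrand by
$$
se^{mv-(s-v)^2/2}\le se^{mu-u^{10/9}/2}.
$$
The range $v\le m$ contributes at most $e^{sm-s^2/2}$. Thus the whole range $v\le u$ contributes $o(1)$, and~\eqref{eq:low2} gives $Z(\cC(\tilde F))\le Cue^{s_1h(u)}$. Comparing with~\eqref{eq:low1}, we get
$$
uh(u)\ge us_0^{-1/3}c_*L(F)|Q|^{1/6}|Q'|^{-1/2}-Ck\log u.
$$
Finally, $us_0^{-1/3}\ge(1-u^{-4/9})u^{2/3}$ and $\log\P[M>u]=-u^2/2+uh(u)+O(\log u)$.
\end{proof}

Let $A\in\cA^\circ$, and let $F$ be a frame of $A$ with $k$ equally spaced normals. As $k\to\infty$, both $Q$ and $Q'$ converge to $A$, so Lemma~\ref{lem:lower} applies for large $k$. By (A3), $c_*L(F)\ge\gamma I(A)|A|^{1/3}$. Letting first $u\to\infty$ and then $k\to\infty$ proves the general lower bound. If $\cA^\circ$ is empty, that bound follows from $\P[M(\cA)>u]\ge\bar\Phi(u)$.

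If $\cA^\circ$ contains an ellipse, we may assume that it is $D$. Then $Q$ and $Q'$ are regular $k$-gons, both of area $\pi+O(k^{-2})$, and $L(F)\ge\pi$. The choice $k=\lfloor u^{2/9}\rfloor$ gives the lower bound in~\eqref{eq:tail}. \qed

\subsection{The high excursion intensity}
Let $\cE$ be the space of ellipses $E=x+\Sigma^{1/2}D$, where $x\in\R^2$ and $\Sigma$ is positive definite. The affine group acts transitively on $\cE$. It preserves the Riemannian metric $\langle\Sigma^{-1}dx,dx\rangle+\operatorname{tr}((\Sigma^{-1}d\Sigma)^2)$, whose distance we denote by $d$. The invariant volume is a multiple of $(\det\Sigma)^{-2}dx\,d\Sigma$. In terms of the semi-axes $\alpha\ge\beta$ and the direction $\theta\in[0,\pi)$ of the major axis, we normalize it as
\begin{equation}\label{eq:mu}
\mu(dE)=\frac{\alpha^2-\beta^2}{(\alpha\beta)^3}\,dx\,d\alpha\,d\beta\,d\theta.
\end{equation}
The map $e:\cK\to\cE$ is continuous and commutes with affine maps. By John's theorem, $e^{-1}(B)$ is compact for compact $B\subset\cE$. In particular, $\rho$ is bounded on $\cK$.

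For $B\subset\cE$ write $M[B]=M(e^{-1}(B))$. Let $U(E,r)$ be the open ball in $\cE$ with center $E$ and radius $r$, and define
\begin{equation}\label{eq:lambda}
\lambda(u)=\frac{\P[M[U(D,1)]>u]}{\mu(U(D,1))}.
\end{equation}
By Theorem~\ref{th:tail} and Lemma~\ref{lem:ehr}, $\lambda$ is continuous and strictly decreasing for large $u$, and
\begin{equation}\label{eq:lam}
\log\lambda(u)=-\frac{u^2}2+\gamma u^{2/3}+O(u^{2/9}\log u),\qquad\frac{\lambda(u+\tau/u)}{\lambda(u)}\to e^{-\tau},
\end{equation}
the last limit being locally uniform in $\tau$.

\begin{lemma}\label{lem:sep}
For each $r>0$ there is $\kappa(r)<1$ such that $\E[\X(A)\X(A')]\le\kappa(r)$ whenever $d(e(A),e(A'))\ge r$.
\end{lemma}

\begin{proof}
By invariance we may assume $e(A)=D$. If $|A\cap A'|/\sqrt{|A||A'|}\to1$ along a sequence of such pairs, then $|A\triangle A'|\to0$. Since $e^{-1}(D)$ is compact, $A$ and $A'$ have a common limit along a subsequence. This forces $e(A')\to D$, a contradiction.
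\end{proof}

\begin{proposition}\label{prop:int}
Let $B\subset\cE$ be a bounded Borel set with $\mu(B)>0$ and $\mu(\partial B)=0$, and let $\eta>0$. As $u\to\infty$,
\begin{gather}
\P[M[B]>u]\sim\mu(B)\lambda(u),\label{eq:int}\\
\P[\X(A)>u\text{ for some $A$ with }e(A)\in B,\ \rho(A)\ge\eta]=o(\lambda(u)).\label{eq:irreg}
\end{gather}
\end{proposition}

\begin{proof}
The family in~\eqref{eq:irreg} has compact closure containing no ellipse. By (A1) and (A2), the maximum of $I$ on this closure is less than $1$. So~\eqref{eq:irreg} follows from Theorem~\ref{th:tail}.

For~\eqref{eq:int} we use an averaging argument in the spirit of Poisson clumping~\cite{Ald}. Fix $r>0$. The quantities $v_r=\mu(U(E,r))$ and $p_r(u)=\P[M[U(E,r)]>u]$ do not depend on $E$. Let $S=\{e(A):\X(A)>u\}$, and put
$$
J(B')=\mu\{E\in B':U(E,r)\cap S\ne\emptyset\}.
$$
By Fubini's theorem, $\E J(B')=\mu(B')p_r(u)$. Let $B^+$ be the set of $E$ for which $U(E,r)$ meets $B$, and let $B^-$ be the set of $E$ for which $U(E,r)\subset B$.

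If $S$ meets $B$, then $J(B^+)\ge v_r$. Hence $v_r\P[M[B]>u]\le\mu(B^+)p_r(u)$.

Conversely, $J(B^-)$ vanishes unless $S$ meets $B$. It is at most $v_{r+\delta}$ if $\diam(S\cap B)\le\delta$, and it never exceeds $\mu(B)$. Apply~\eqref{eq:conc} to $\X(A)+\X(A')$ over the pairs for which $e(A),e(A')\in B$ are at distance at least $\delta$. By Lemma~\ref{lem:sep},
$$
\P[\diam(S\cap B)>\delta]\le e^{-(u-C)^2/(1+\kappa(\delta))}=o(\bar\Phi(u))=o(p_r(u)).
$$
Therefore $\mu(B^-)p_r(u)\le v_{r+\delta}\P[M[B]>u]+o(p_r(u))$. Letting $u\to\infty$ and then $\delta\downarrow0$, we obtain
$$
\mu(B^-)\le\liminf_{u\to\infty}\frac{v_r\P[M[B]>u]}{p_r(u)}\le\limsup_{u\to\infty}\frac{v_r\P[M[B]>u]}{p_r(u)}\le\mu(B^+).
$$
Divide these bounds by the corresponding ones for $U(D,1)$ and let $r\downarrow0$.
\end{proof}

\section{A Poisson limit theorem for dependent maxima}\label{sec:poisson}

The proof of~\eqref{eq:rect} uses finite-range dependence. This is unavailable for $\cK_n'(a)$, where two typical needles cross with probability bounded away from zero. We use instead a version of the normal comparison lemma~\cite[Ch.~4]{LLR} in which whole suprema take the place of single variables. The smoothing of the maximum in its proof is as in~\cite{Cha}.

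\begin{lemma}\label{lem:comp}
Let $M_1,\ldots,M_N$ be the suprema of a centered, separable, unit-variance Gaussian field over disjoint sets $S_1,\ldots,S_N$, with $\E M_i\le m$. Suppose that correlations between $S_i$ and $S_j$ are at most $\kappa_{ij}$ in absolute value. If $u_i\ge u\ge m+1$ for all $i$, and $\delta>0$, then
\begin{multline*}
\Big|\P[M_i\le u_i\text{ for all }i]-\prod_i\P[M_i\le u_i]\Big|\\
\le\sum_i\P[u_i<M_i\le u_i+\delta]+\frac2{\delta^2}\sum_{i\ne j}\kappa_{ij}\exp\left\{-\frac{(u-m-1)^2}{1+\kappa_{ij}}\right\}.
\end{multline*}
\end{lemma}

\begin{proof}
Choose smooth functions $\varphi_i:\R\to[0,1]$ that equal $1$ on $(-\infty,u_i]$, vanish on $[u_i+\delta,\infty)$, and satisfy $|\varphi_i'|\le2/\delta$. Replacing the indicators by the $\varphi_i$ increases each of the two terms on the left by at most the first sum on the right. It remains to bound $|\E\prod_i\varphi_i(M_i)-\prod_i\E\varphi_i(M_i)|$ by the second term on the right. By separability we may take the sets $S_i$ finite.

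Put $f_i(y)=\beta^{-1}\log\sum_{s\in S_i}e^{\beta y_s}$, with $\beta$ so large that $f_i(y)\le\max_{s\in S_i}y_s+1$. Let $H(y)=\prod_i\varphi_i(f_i(y))$. Denote the field by $G$. Let $\tilde G$ be independent of $G$, with the same law on each $S_i$ and with independent restrictions to different $S_i$. Set $G_t=\sqrt t\,G+\sqrt{1-t}\,\tilde G$. Gaussian integration by parts gives
$$
\frac d{dt}\E H(G_t)=\frac12\sum_{i\ne j}\ \sum_{s\in S_i,\,s'\in S_j}\E[G(s)G(s')]\,\E\,\partial_s\partial_{s'}H(G_t).
$$
The partial derivatives of $f_i$ are nonnegative and sum to $1$. Hence the inner sum is bounded in absolute value by
$$
\frac{4\kappa_{ij}}{\delta^2}\,\P\Big[\max_{S_i}G_t\ge u-1,\ \max_{S_j}G_t\ge u-1\Big].
$$
Apply~\eqref{eq:two}, integrate over $t\in[0,1]$, and let $\beta\to\infty$.
\end{proof}

We now partition $\cE$ into affine images of a single small set. The maps
$$
(x_1,x_2)\mapsto(e^sx_1+b,\ e^{s'}x_2+cx_1+b')
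$$
form a group that acts simply transitively on $\cE$. It is the semidirect product of the normal subgroup $\mathsf H=\{s=s'=0\}$ and the diagonal subgroup $\mathsf A=\{b=b'=c=0\}$. For $\eps>0$ let
$$
\mathsf H_\eps=\{b,c\in[0,\eps),\ b'\in[0,\eps^2)\}\subset\mathsf H,\qquad\mathsf A_\eps=\{s,s'\in[0,\eps)\}\subset\mathsf A,
$$
and put $T=\mathsf H_\eps\mathsf A_\eps D\subset\cE$. The sets $\mathsf h\mathsf H_\eps$, where $\mathsf h\in\mathsf H$ has $b,c\in\eps\Z$ and $b'\in\eps^2\Z$, partition $\mathsf H$. The sets $\mathsf a\mathsf A_\eps$, where $\mathsf a\in\mathsf A$ has $s,s'\in\eps\Z$, partition $\mathsf A$. Since
$$
\mathsf a\mathsf h\mathsf H_\eps\mathsf A_\eps=(\mathsf a\mathsf h\mathsf H_\eps\mathsf a^{-1})(\mathsf a\mathsf A_\eps),
$$
the sets $\mathsf a\mathsf hT$ partition $\cE$. We call them \emph{tiles}. The set $T$ is a box in smooth coordinates, so $\mu(\partial T)=0$, and its diameter tends to $0$ with $\eps$.

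\begin{proposition}\label{prop:poi}
Fix $T$ and a nondegenerate closed box $T_0$ in the interior of $T$. As $u\to\infty$, let $g_1T,\ldots,g_NT$ be distinct tiles with $N\lambda(u)=O(1)$, and let $u_i=u+O(1/u)$ uniformly in $i$. Then
$$
\P[M[g_iT_0]\le u_i\text{ for all }i]-\exp\Big\{-\mu(T_0)\sum_i\lambda(u_i)\Big\}\to0.
$$
\end{proposition}

\begin{proof}
We may assume $u_i\ge u$. Apply Lemma~\ref{lem:comp} with $S_i=e^{-1}(g_iT_0)$ and $\delta=u^{-2}$, and let $\kappa_{ij}$ be the largest correlation between $S_i$ and $S_j$. Every $M_i$ has the law of $M[T_0]$. By~\eqref{eq:int}, the product of the marginal probabilities differs from the stated exponential by $o(1)$. By~\eqref{eq:ratio}, the first sum in the lemma is $o(N\lambda(u))=o(1)$.

The sets $g_iT_0$ are at mutual distance at least $d(T_0,\cE\setminus T)>0$. So Lemma~\ref{lem:sep} gives $\kappa_{ij}\le\kappa$ for a constant $\kappa<1$. We claim that for each $i$ and each $\eps\in(0,1)$,
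\begin{equation}\label{eq:count}
\#\{j:\kappa_{ij}>\eps\}\le C\eps^{-9}.
\end{equation}
By invariance we may take $g_i$ to be the identity. Suppose that $A\in S_i$ and $A'\in S_j$ have correlation larger than $\eps$. Let $E$ be any ellipse of $g_jT$, with center $x$ and semi-axes $\alpha\ge\beta$. With constants depending only on $T$,
$$
A\subset CD,\qquad|A|\ge1/C,\qquad A'\subset x+C(E-x),\qquad|A'|\ge\alpha\beta/C.
$$
Consequently,
$$
\eps\sqrt{\alpha\beta}\le C|A\cap A'|\le C\min\{1,\beta,\alpha\beta\}.
$$
Multiplying these bounds in pairs gives $\alpha\le C\eps^{-2}$ and $\beta\ge\eps^2/C$. Since $A$ and $A'$ intersect, also $|x|\le C\eps^{-2}$. By~\eqref{eq:mu}, the ellipses satisfying these inequalities have total measure at most $C\eps^{-8}\log(C/\eps)$. The tiles are disjoint and have equal measure, so~\eqref{eq:count} follows.

Take $\eps=e^{-\theta u^2}$, where $\theta>0$ satisfies $\frac12+9\theta<\frac1{1+\kappa}$. By~\eqref{eq:lam}, $N\le e^{u^2/2+o(u^2)}$. In the last term of Lemma~\ref{lem:comp}, the pairs with $\kappa_{ij}\le\eps$ contribute at most
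$$
N^2\eps\,e^{-u^2+o(u^2)}\le e^{-\theta u^2+o(u^2)}.
$$
By~\eqref{eq:count}, the other pairs contribute at most $N\eps^{-9}e^{-u^2/(1+\kappa)+o(u^2)}$. Both bounds tend to $0$.
\end{proof}

\section{Proofs of the limit theorems}\label{sec:proofs}

\subsection{Counting ellipses}
We treat the two constraints together. In the \emph{width case} set $\sigma(A)=w(A)$ and $N_n=2\pi n^2\log n$. In the \emph{area case} set $\sigma(A)=|A|$ and $N_n=\pi^2n^4/16$. For $n\ge3$ define the \emph{mark} of $A\in\cK$ by
$$
\Psi_n(A)=\left(\frac An,\ \frac{\log\diam A}{\log n},\ \sigma(A)\right)\in\cS:=\cC\times\R\times(0,\infty].
$$
We give $\cS$ the sum of the three coordinate metrics, using $|1/s-1/s'|$ on the last factor. Closed bounded subsets of $\cS$ are then compact.

In the width case let $\nu$ be the image of the measure $2s^{-3}dx\,dy\,ds$ on $\R^2\times(0,1)\times(0,\infty)$ under $(x,y,s)\mapsto(\{x\},y,s)$. In the area case let $\nu$ be the image of $2s^{-3}dp\,dq\,ds$ on $\R^2\times\R^2\times(0,\infty)$ under $(p,q,s)\mapsto([p,q],1,s)$.

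\begin{lemma}\label{lem:vol}
The measures $N_n^{-1}\mu\{E\in\cE:\Psi_n(E)\in\cdot\}$ converge vaguely to $\nu$.
\end{lemma}

\begin{proof}
In the width case substitute $x=nx'$, $2\alpha=n^y$ and $2\beta=s$ in~\eqref{eq:mu}. This gives
$$
N_n^{-1}\mu(dE)=(1-\beta^2/\alpha^2)_+\,\frac2\pi s^{-3}\,dx'\,dy\,ds\,d\theta.
$$
Fix $(x',y,s,\theta)$. If $y<0$, the density vanishes for large $n$. If $y>1$, the mark leaves every compact set. If $0<y<1$, then $\beta/\alpha\to0$ and the mark tends to $(\{x'\},y,s)$.

In the area case substitute $x=nx'$, $\alpha=n\alpha'$ and $\pi\alpha\beta=s$. This gives
$$
N_n^{-1}\mu(dE)=(1-\beta^2/\alpha^2)_+\,2s^{-3}\cdot8\alpha'\,dx'\,d\alpha'\,d\theta\,ds.
$$
For fixed $(x',\alpha',\theta,s)$ we have $\beta/\alpha\to0$, and the mark tends to $([p,q],1,s)$, where $p,q=x'\pm\alpha'(\cos\theta,\sin\theta)$. The measure $8\alpha'dx'd\alpha'd\theta$ on segments is the image of $dp\,dq$.

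On the support of a compactly supported test function, $x'$ and $y$ (respectively $x'$ and $\alpha'$) are bounded, and $s$ is bounded away from $0$. Dominated convergence completes the proof in both cases.
\end{proof}

\subsection{Maxima over sets of marks}
For large $n$ define $b_n$ by
\begin{equation}\label{eq:bn}
N_n\lambda(b_n)=1.
\end{equation}

\begin{proposition}\label{prop:marks}
Let $G_1,G_2\subset\cS$ be disjoint bounded Borel sets with $\nu(\partial G_l)=0$. Let $\tau_1,\tau_2\in\R$, and put $u_l=b_n+\tau_l/b_n$. Then
\begin{equation}\label{eq:joint}
\P[\X(A)\le u_l\text{ whenever }\Psi_n(A)\in G_l,\ l=1,2]\to e^{-\nu(G_1)e^{-\tau_1}-\nu(G_2)e^{-\tau_2}}.
\end{equation}
Moreover, for every $\eta>0$,
\begin{equation}\label{eq:round}
\P[\X(A)>u_1\text{ for some $A$ with }\Psi_n(A)\in G_1,\ \rho(A)>\eta]\to0.
\end{equation}
\end{proposition}

\begin{proof}
If $A$ and $A'$ are $\eta$-close, then their diameters, widths and areas differ by factors of at most $(1+\eta)^2$. Their Hausdorff distance is at most $\eta(1+\eta)\diam A$. So if $\Psi_n(A)$ lies in a fixed bounded set, then $\Psi_n(A')$ lies in a bounded set and is within $C\eta(1+\eta)$ of $\Psi_n(A)$, uniformly in $n$. We apply this in two situations. First, $A$ is $\rho(A)$-close to $e(A)$, and $\rho$ is bounded. Second, two ellipses of the same tile are $\eta_T$-close, where $\eta_T\to0$ as $\diam T\to0$.

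Fix $T$, and call a tile \emph{relevant} if it contains $e(A)$ for some $A$ with $\Psi_n(A)\in G_1\cup G_2$. All ellipses of relevant tiles have marks in a fixed bounded set. By Lemma~\ref{lem:vol}, there are $O(N_n)$ relevant tiles. Let $\mathsf B_n$ be the event that $\X(A)>\min\{u_1,u_2\}$ for some $A$ with $\rho(A)>\eta$ and $e(A)$ in a relevant tile. By~\eqref{eq:lam}, $N_n\lambda(u_l)\to e^{-\tau_l}$. Hence~\eqref{eq:irreg} gives $\P[\mathsf B_n]\to0$ for every $\eta>0$. This proves~\eqref{eq:round}.

Now fix $\eps\in(0,1)$. Let $G_l^+$ be the closed $\eps$-neighborhood of $G_l$, and let $G_l^-$ be the set of points at distance more than $\eps$ from its complement. Choose $\eta$ and $T$ so small that the following holds: if $\rho(A),\rho(A')\le\eta$, if $e(A)$ and $e(A')$ lie in one tile, and if $\Psi_n(A)\in G_1\cup G_2$, then the marks of $A$ and $A'$ are within $\eps$ of each other. Choose the box $T_0$ so that $\mu(T\setminus T_0)\le\eps\mu(T)$.

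Let $\cI_l$ be the set of tiles containing an ellipse with mark in $G_l^-$. Let $\cJ_l$ be the set of tiles containing $e(A)$ for some $A$ with $\rho(A)\le\eta$ and $\Psi_n(A)\in G_l$. Then $\cI_l\subset\cJ_l$. Every $A$ with $\rho(A)\le\eta$ and $e(A)$ in a tile of $\cI_l$ has its mark in $G_l$; in particular, $\cI_1\cap\cI_2=\emptyset$. Every ellipse in a tile of $\cJ_l$ has its mark in $G_l^+$. By Lemma~\ref{lem:vol},
\begin{equation}\label{eq:IJ}
\nu(G_l^-)-o(1)\le\frac{\mu(T)\,\#\cI_l}{N_n}\le\frac{\mu(T)\,\#\cJ_l}{N_n}\le\nu(G_l^+)+o(1).
\end{equation}

Let $\mathsf E_n$ be the event in~\eqref{eq:joint}. Let $\mathsf E_n'$ be the event that $M[gT_0]\le u_l$ for all $gT\in\cI_l$ and $l=1,2$. Outside $\mathsf B_n$, the event $\mathsf E_n$ implies $\mathsf E_n'$. Also outside $\mathsf B_n$, the event $\mathsf E_n'\setminus\mathsf E_n$ implies that, for some $l$, either $M[gT]>u_l$ for a tile $gT\in\cJ_l\setminus\cI_l$, or $M[g(T\setminus T_0)]>u_l$ for a tile $gT\in\cI_l$. By~\eqref{eq:int} and~\eqref{eq:IJ},
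$$
\limsup_{n\to\infty}|\P[\mathsf E_n]-\P[\mathsf E_n']|\le\sum_{l=1}^2e^{-\tau_l}\big((1+\eps)\nu(G_l^+)-\nu(G_l^-)\big).
$$
Proposition~\ref{prop:poi} gives
$$
\P[\mathsf E_n']=\exp\Big\{-\sum_{l=1}^2e^{-\tau_l}\frac{\mu(T_0)\,\#\cI_l}{N_n}\Big\}+o(1).
$$
As $\eps\downarrow0$, both $\nu(G_l^+)$ and $\nu(G_l^-)$ tend to $\nu(G_l)$. Together with~\eqref{eq:IJ}, this proves~\eqref{eq:joint}.
\end{proof}

\subsection{Proof of Theorems~\ref{th:width} and~\ref{th:area}}\label{sec:final}
Let
$$
G_0=\{B\in\cC:B\subset V\}\times[-1,2]\times[a,\infty].
$$
For large $n$, the bodies with marks in $G_0$ are exactly the members of $\cK_n(a)$ in the width case, and of $\cK_n'(a)$ in the area case. We have $\nu(\partial G_0)=0$, and $\nu(G_0)$ equals $|V|/a^2$ and $|V|^2/a^2$, respectively. Let $M_n$ be the maximum in question. Proposition~\ref{prop:marks} with $G_1=G_0$ and $G_2=\emptyset$ gives
\begin{equation}\label{eq:gumbel}
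\P\left[M_n\le b_n+\frac{\log\nu(G_0)+\tau}{b_n}\right]\to e^{-e^{-\tau}}.
\end{equation}

Put $\ell_n=\sqrt{4\log n}$ in the width case and $\ell_n=\sqrt{8\log n}$ in the area case. Then $\log N_n=\ell_n^2/2+O(\log\ell_n)$. By~\eqref{eq:lam} and~\eqref{eq:bn}, $b_n\sim\ell_n$ and
$$
b_n^2=\ell_n^2+2\gamma b_n^{2/3}+O(\ell_n^{2/9}\log\ell_n).
$$
Hence $b_n=\ell_n+O(\ell_n^{-1/3})$, and substituting this back yields
$$
\ell_n(b_n-\ell_n)-\gamma\ell_n^{2/3}=O(\ell_n^{2/9}\log\ell_n).
$$
We define $r_n$ in the width case, and $r_n'$ in the area case, to be the left-hand side. These sequences do not depend on $V$, $a$ or $\tau$, and they satisfy the stated bounds. The levels~\eqref{eq:un1} and~\eqref{eq:un2} now equal $b_n+(\log\nu(G_0)+\tau)/\ell_n$. Since $b_n\sim\ell_n$ and the limit in~\eqref{eq:gumbel} is continuous in $\tau$, both theorems follow. \qed

\subsection{Proof of Theorem~\ref{th:shape}}
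Let $A^*$ denote the maximizer in either case. By~\eqref{eq:round}, for all $\eta>0$ and $\tau\in\R$,
$$
\P[\rho(A^*)>\eta]\le\P[M_n\le b_n+\tau/b_n]+o(1).
$$
Letting $n\to\infty$ and then $\tau\to-\infty$ shows that $\rho(A^*)\to0$ in probability.

Let $G\subset G_0$ be a Borel set with $\nu(\partial G)=0$. Apply~\eqref{eq:joint} with $G_1=G$ and $G_2=G_0\setminus G$. The normalized suprema over these two sets of marks converge jointly to independent variables with distribution functions $\exp\{-\nu(G_l)e^{-\tau}\}$. Such a variable equals $-\infty$ if $\nu(G_l)=0$. Comparing the two limits gives
$$
\P[\Psi_n(A^*)\in G,\ M_n\le b_n+\tau/b_n]\to\frac{\nu(G)}{\nu(G_0)}\exp\{-\nu(G_0)e^{-\tau}\}.
$$
The normalized restriction of $\nu$ to $G_0$ is the law of $(\{\xi_1\},Y,a\Pi)$ in the width case, and of $([\xi_1,\xi_2],1,a\Pi)$ in the area case. This proves the convergence and the asymptotic independence. \qed

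\end{document}
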